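\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Simultaneous dense and nondense orbits on a single stable leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tseng. For two hyperbolic automorphisms,
or two Anosov diffeomorphisms, of the $2$-torus with transverse stable
foliations, there is a dense, uncountable set of points whose forward orbits are
nondense for the first map and dense for the second. One argument covers both
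cases and allows countably many second maps. It needs only $C^1$ regularity and,
instead of transversality, only that the stable leaves have no arc in common.
The tools are the density of irrational lines, the Baire category theorem on the
real line and, for nonlinear maps, the Franks--Manning conjugacy.
\end{abstract}
\maketitle

\section{Introduction}\label{secIntro}

For a self-map $f$ of a topological space $X$, write $D(f)$ for the set of
points $x$ such that $\{f^n x : n\geq 0\}$ is dense in $X$, and $ND(f)$ for its
complement. Bergelson, Einsiedler, and Tseng~\cite{BET} asked for the size of
$ND(T)\cap D(S)$ when $T$ and $S$ act on the same space, and they treated
commuting algebraic maps by measure rigidity. On $\TT^2$, Tseng~\cite{Ts} showed
that this set is dense and uncountable if $T$ and $S$ are hyperbolic
automorphisms, or $C^2$-Anosov diffeomorphisms, with transverse stable
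foliations. Under conditions on the stable directions, full Hausdorff dimension
was later obtained by Lytle and Maier~\cite{LM} and by Einsiedler and
Maier~\cite{EM} for linear maps of $\TT^d$. Wu~\cite{Wu} obtained it for
$C^{1+\alpha}$ diffeomorphisms, where $T$ is Anosov and $S$ is partially
hyperbolic and preserves an ergodic volume. (Tseng's theorem assumes no
invariant volume.) In this note we prove both of Tseng's theorems, with their
corollaries, by one elementary argument.

\subsection{Statement of results}
Give $\TT^2=\RR^2/\ZZ^2$ its flat metric, and let $\pi:\RR^2\to\TT^2$ be the
projection. The \textit{stable leaf} of a homeomorphism $f$ of $\TT^2$ through
$x$ is
\[
E_f^-(x):=\{y\in\TT^2 : \dist(f^nx,f^ny)\to 0 \text{ as } n\to\infty\},
\]
and $E_f^-:=E_f^-(\boldsymbol 0)$. If $f$ is a $C^1$-Anosov diffeomorphism, this
is the usual stable manifold, the image of an injective $C^1$ immersion of
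$\RR$. If $f$ is a hyperbolic automorphism with contracting eigenvector $v$, it
is $x+\pi(\RR v)$. Thus, for automorphisms, the condition
$\dim(E_T^-\cap E_S^-)=0$ says that the contracting eigenlines of $T$ and $S$
differ. An \textit{arc} is the image of a continuous injection of $[0,1]$, and
\textit{countable} includes finite.

The first result contains \cite[Theorem~1.1]{Ts}. Since $\TT^2$ has only
countably many automorphisms, it also contains \cite[Corollary~1.2]{Ts}.

\begin{theo}\label{thmLinear}
Suppose that $T$ and the members of a countable family $\{S_k\}$ are hyperbolic
automorphisms of $\TT^2$, with $\dim(E_T^-\cap E_{S_k}^-)=0$ for all $k$. Then
every nonempty open subset of $\TT^2$ contains uncountably many points of
$ND(T)\cap\bigcap_k D(S_k)$.
\end{theo}

The second result concerns nonlinear maps. Its corollary contains
\cite[Theorem~1.3 and Corollary~1.4]{Ts}, where the maps are assumed to be $C^2$.

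\begin{theo}\label{thmAnosov}
Suppose that $T$ and the members of a countable family $\{S_k\}$ are
$C^1$-Anosov diffeomorphisms of $\TT^2$, and that no arc lies both in a stable
leaf of $T$ and in a stable leaf of some $S_k$. Then every nonempty open subset
of $\TT^2$ contains uncountably many points of $ND(T)\cap\bigcap_k D(S_k)$.
\end{theo}

\begin{coro}\label{coroAnosov}
The same conclusion holds for $C^1$-Anosov diffeomorphisms $T$ and $\{S_k\}$ if,
for each $k$, the stable leaves of $T$ and $S_k$ are transverse wherever they
meet.
\end{coro}

\subsection{Idea of proof and outline of paper}
All the required points can be found on one curve, the stable leaf of a fixed
point of $T$. This curve is dense in the torus. It lies in $ND(T)$, because the
$T$-orbit of each of its points converges. On the other hand, $S$ stretches every
subarc until it comes close to every point of the torus
(Section~\ref{secPaths}). The Baire category theorem, applied to the parameter
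of the curve, then gives the result (Section~\ref{secBaire}).

The use of Baire's theorem, of pieces of stable leaves of $T$, and of the
conjugacy to a linear map comes from~\cite{Ts}. There the Baire space is the
fractal of points whose $T$-orbits avoid a carefully chosen parallelogram. Most
of the work goes into showing that pieces of stable leaves are dense in this
fractal, and density in the torus is then deduced from a theorem on Schmidt
games~\cite{BFK}. With $\RR$ as the Baire space, both steps disappear. In the
nonlinear case, the intermediate value theorem replaces the analysis of $C^1$
foliations in adapted coordinates. We do not recover the description of the
fractal itself, nor the dimension results quoted above.

The shortest earlier route to Theorem~\ref{thmLinear} that we know is contained
in \cite[Section~3]{LM}. Lytle and Maier already work on the contracting
subspace of $T$. They show that almost every point of it lies in $D(S)$, using
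the ergodicity of $S$, the ergodic theorem, and Fubini's theorem along the stable
leaves of $S$. That argument does not pass through a topological conjugacy, which
need not preserve straight lines or null sets. Lemma~\ref{lemmPath} replaces it
with a direct computation that uses no measure theory and applies to continuous
paths, so the nonlinear case needs no separate argument. The lemma is an easy
two-dimensional instance of the study of orbits of paths by Franks~\cite{Fr77},
Hancock~\cite{Ha}, and Ma\~n\'e~\cite{Mane}, and we claim no novelty for it. Our
point is that it suffices.

\section{The iterates of a path under $S$}\label{secPaths}

A hyperbolic automorphism of $\TT^2$ is given by an integer matrix of determinant
$\pm1$ with real eigenvalues $\lambda,\mu$, where $|\lambda|>1>|\mu|$. Neither
eigenline contains a nonzero integer vector, since the forward or backward
iterates of such a vector would be nonzero integer vectors tending to zero. So
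both eigenlines have irrational slope. Hence $\pi$ maps each of them injectively
and, by Kronecker's theorem, with dense image.

Call a homeomorphism $f$ of $\TT^2$ \textit{linearizable} if $f=hAh^{-1}$ for a
hyperbolic automorphism $A$ and a homeomorphism $h$. Since $h$ and $h^{-1}$ are
uniformly continuous, we then have
\begin{equation}\label{eqnLeaves}
E_f^-(hx)=h\,E_A^-(x)\qquad\text{for all } x\in\TT^2.
\end{equation}

\begin{lemm}\label{lemmPath}
Let $S$ be linearizable, let $I$ be a compact interval, and let
$\gamma:I\to\TT^2$ be a continuous path whose image is not contained in a stable
leaf of $S$. Then every nonempty open set $U\subset\TT^2$ meets $S^n\gamma(I)$
for all large $n$.
\end{lemm}

\begin{proof}
Write $S=hAh^{-1}$. By~\eqref{eqnLeaves}, we may replace $S,\gamma,U$ with
$A,h^{-1}\gamma,h^{-1}U$, and so assume that $S$ is an automorphism. Let $u,v$ be
unit eigenvectors for $\lambda,\mu$, and choose a ball
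$B(z,2\varepsilon)\subset U$.

The open $\varepsilon$-neighborhoods of the segments $\pi([-L,L]u)$ increase with
$L$ and together cover $\TT^2$. By compactness, we can fix an $L$ for which this
neighborhood is all of $\TT^2$. Translations are isometries, so $\pi(Ju)$ meets
$B(z,\varepsilon)$ for every interval $J$ of length greater than $2L$.

Lifting $\gamma$ to the plane, write $\gamma(t)=\pi\big(a(t)u+b(t)v\big)$ with
$a,b:I\to\RR$ continuous. Then
\[
S^n\gamma(t)=\pi\big(\lambda^n a(t)\,u+\mu^n b(t)\,v\big).
\]
If $a$ were constant, $\gamma(I)$ would lie in a stable leaf. So, by the
intermediate value theorem, $a(I)$ is an interval of positive length. For all
large $n$, the interval $\lambda^n a(I)$ has length greater than $2L$, and
$|\mu|^n\max_I|b|<\varepsilon$. The first condition gives a $t\in I$ with
$\pi(\lambda^na(t)u)\in B(z,\varepsilon)$. The second then gives
$S^n\gamma(t)\in B(z,2\varepsilon)\subset U$.
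\end{proof}

\section{A Baire category argument}\label{secBaire}

All the results of Section~\ref{secIntro} are special cases of the following
proposition.

\begin{prop}\label{propMain}
Suppose that $T$ and the members of a countable family $\{S_k\}$ are
linearizable, and that no arc lies both in a stable leaf of $T$ and in a stable
leaf of some $S_k$. Then every nonempty open set $V\subset\TT^2$ contains
uncountably many points of $ND(T)\cap\bigcap_k D(S_k)$.
\end{prop}

\begin{proof}
Write $T=hAh^{-1}$, let $w$ be a contracting eigenvector of $A$, and put
\[
\gamma(t):=h(\pi(tw)),\qquad t\in\RR.
\]
The curve $\gamma$ is continuous and injective, and its image is dense. For every
$t$, the sequence $T^n\gamma(t)=h(\pi(tA^nw))$ converges to the fixed point
$h(\boldsymbol 0)$. Hence $\gamma(\RR)$ lies in a stable leaf of $T$, and
$\gamma(\RR)\subset ND(T)$.

Let $\{U_j\}$ be a countable base of nonempty open subsets of $\TT^2$. The sets
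\[
G_{j,k}:=\{t\in\RR : S_k^n\gamma(t)\in U_j \text{ for some } n\geq0\}
\]
are open, and their intersection $G$ satisfies
$\gamma(G)\subset\bigcap_kD(S_k)$. If $I$ is a compact interval of positive
length, then $\gamma(I)$ is an arc in a stable leaf of $T$, so it lies in no
stable leaf of $S_k$. By Lemma~\ref{lemmPath}, $I$ meets $G_{j,k}$. Thus every
$G_{j,k}$ is dense in $\RR$.

The complement of a point is also open and dense. So the Baire category theorem
shows that $G$ is dense even after any countable set is removed from it.
Therefore the nonempty open set $\gamma^{-1}(V)$ contains uncountably many points
of $G$. Their images under $\gamma$ are distinct points of
$V\cap ND(T)\cap\bigcap_kD(S_k)$.
\end{proof}

\subsection{Proof for toral automorphisms}

\begin{proof}[Proof of Theorem~\ref{thmLinear}]
The preimage under $\pi$ of a stable leaf of a hyperbolic automorphism is a
countable union of lines parallel to its contracting eigenline. The eigenlines
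for $T$ and $S_k$ differ, so a stable leaf of $T$ meets a stable leaf of $S_k$ in
a countable set. Such a set contains no arc, and Proposition~\ref{propMain}
applies.
\end{proof}

\subsection{Proofs for toral diffeomorphisms}
As in~\cite{Ts}, we use the classical theorem of Franks~\cite{Fr69} and
Manning~\cite{Man}; see also \cite[Theorem~18.6.1]{KH}.

\begin{theo}[Franks, Manning]\label{thmFM}
If $f$ is a $C^1$-Anosov diffeomorphism of $\TT^2$, then $f=hAh^{-1}$ for some
hyperbolic automorphism $A$ and some homeomorphism $h$ of $\TT^2$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thmAnosov}]
By Theorem~\ref{thmFM}, each of the maps is linearizable, so
Proposition~\ref{propMain} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coroAnosov}]
Let $\alpha,\beta:\RR\to\TT^2$ be $C^1$ immersions parametrizing a stable leaf of
$T$ and a stable leaf of $S_k$. By transversality, the map
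$(s,t)\mapsto\alpha(s)-\beta(t)$ from $\RR^2$ to $\TT^2$ has invertible
derivative at each of its zeros. The zeros are therefore isolated, and so there
are countably many. Hence the two leaves share no arc, and
Theorem~\ref{thmAnosov} applies.
\end{proof}

\begin{rema}
Even for smooth maps, the hypothesis of Theorem~\ref{thmAnosov} is strictly
weaker than transversality. Let $T$ and $A$ be hyperbolic automorphisms whose
contracting eigenlines have slopes $\tau\neq\sigma$. Choose a smooth $1$-periodic
function $\psi$ with $\psi'=1$ on $\ZZ$ and $\psi'<1$ elsewhere (a rescaled sine
will do). Put $h(x,y):=(x,\,y+(\tau-\sigma)\psi(x))$ and $S:=hAh^{-1}$. The
stable leaves of $S$ lift to the graphs
\[
y=\tau x+(\sigma-\tau)\big(x-\psi(x)\big)+c,\qquad c\in\RR .
\]
Since $x-\psi(x)$ is strictly increasing, each graph meets each line of slope
$\tau$ at most once. So stable leaves of $S$ and $T$ meet in countable sets,
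although they are tangent at every point of the circle $x=0$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BET} V.~Bergelson, M.~Einsiedler, and J.~Tseng, {\em Simultaneous dense
and nondense orbits for commuting maps,} Israel J. Math. {\bf 210} (2015),
23--45.

\bibitem{BFK} R.~Broderick, L.~Fishman, and D.~Kleinbock, {\em Schmidt's game,
fractals, and orbits of toral endomorphisms,} Ergodic Theory Dynam. Systems
{\bf 31} (2011), 1095--1107.

\bibitem{EM} M.~Einsiedler and A.~Maier, {\em Simultaneous equidistributing and
nondense points for noncommuting toral automorphisms,} arXiv:1510.03324.

\bibitem{Fr69} J.~Franks, {\em Anosov diffeomorphisms on tori,} Trans. Amer.
Math. Soc. {\bf 145} (1969), 117--124.

\bibitem{Fr77} J.~Franks, {\em Invariant sets of hyperbolic toral automorphisms,}
Amer. J. Math. {\bf 99} (1977), 1089--1095.

\bibitem{Ha} S.~G.~Hancock, {\em Orbits of paths under hyperbolic toral
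automorphisms,} Ast\'erisque {\bf 49} (1977), 93--96.

\bibitem{KH} A.~Katok and B.~Hasselblatt, ``Introduction to the modern theory of
dynamical systems,'' Cambridge University Press, Cambridge, 1995.

\bibitem{LM} B.~Lytle and A.~Maier, {\em Simultaneous dense and nondense orbits
for noncommuting toral endomorphisms,} arXiv:1407.4014.

\bibitem{Mane} R.~Ma\~n\'e, {\em Orbits of paths under hyperbolic toral
automorphisms,} Proc. Amer. Math. Soc. {\bf 73} (1979), 121--125.

\bibitem{Man} A.~Manning, {\em There are no new Anosov diffeomorphisms on tori,}
Amer. J. Math. {\bf 96} (1974), 422--429.

\bibitem{Ts} J.~Tseng, {\em Simultaneous dense and non-dense orbits for toral
diffeomorphisms,} Ergodic Theory Dynam. Systems {\bf 37} (2017);
arXiv:1406.1970.

\bibitem{Wu} W.~Wu, {\em Simultaneous dense and non-dense orbits for certain
partially hyperbolic diffeomorphisms,} Ergodic Theory Dynam. Systems, published
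online 4 September 2018.

\end{thebibliography}
\end{document}
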